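# The largest class of annuli for which roots of 3-manifolds are unique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hog-Angeloni and Matveev proved that a compact orientable 3-manifold has a unique root under compressions along spheres, discs, and annuli joining different boundary components. They also showed that uniqueness fails if all essential annuli are allowed. We determine exactly how far their restriction can be relaxed. Among all classes of annuli defined by the topological type of their boundary curves, there is a largest one with unique roots. It contains two infinite families of annuli with both curves on the same boundary component. We classify all classes that extend the original one and have unique roots. We also remove the orientability hypothesis; the only new ambiguity is a pair of copies of $\mathbb{RP}^2\times I$, and it does occur.

## 1. Introduction

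Manifolds are compact and PL, and may be disconnected or non-orientable. Spheres, discs and annuli along which we compress are properly embedded and two-sided. A *curve* in a surface is simple, closed and two-sided. It is *trivial* if it bounds a disc in the surface.

Let $F\subset M$ be a sphere, disc or annulus. The *compression* $M_F$ is obtained by cutting $M$ along $F$ and then:

- if $F$ is a sphere, filling its two copies with balls;
- if $F$ is a disc, doing nothing more;
- if $F$ is an annulus, attaching a plate $D^2\times I$ along $\partial D^2\times I$ to each of its two copies.

A sphere is *essential* if it bounds no ball. A disc is *essential* if its boundary is nontrivial in $\partial M$. An annulus $A$ is *essential* if it is incompressible and has no $\partial$-compressing disc. The latter is a disc $\Delta$ such that $\Delta\cap A\subset\partial\Delta$ is a spanning arc of $A$ and the rest of $\partial\Delta$ lies in $\partial M$.

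Given a class of permitted compressions, a *root* of $M$ is a manifold obtained from $M$ by such compressions and admitting no further one.

### 1.1 Known results

**Theorem** (Hog-Angeloni and Matveev [HM1, Theorem 1]; see also [HM2]). *Permit essential spheres, essential discs, and essential annuli whose boundary curves lie in different components of $\partial M$. Then every compact orientable 3-manifold has a root, unique up to homeomorphism and removal of 3-spheres and balls.*

They prove the same for cobordisms. Both papers give an example with two different roots when all essential annuli are permitted, and both keep the restriction to different boundary components. For spheres and discs alone, [HM2] also treats non-orientable manifolds.

Related uniqueness theorems for links in $I$-bundles are due to Kuperberg [Ku] and, for orientable $I$-bundles over non-orientable surfaces, to Bourgoin [Bo]. The method is surveyed in [Ma]. I know of no earlier uniqueness theorem for general 3-manifolds that permits annuli with both curves on one boundary component.

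### 1.2 Types and rules

A *type* is a closed surface $\Phi$ with two disjoint, nontrivial, co-oriented curves $a_1,a_2$, such that every component of $\Phi$ contains at least one of them. Types are taken up to homeomorphism, interchange of the curves, and simultaneous reversal of both co-orientations.

An annulus $A\subset M$ with nontrivial boundary curves has a type: $\Phi$ is the union of the components of $\partial M$ that meet $A$, and the co-orientations come from one of $A$.

A *rule* is any set $\mathcal R$ of types. An *$\mathcal R$-surface* is an essential sphere, an essential disc, or an essential annulus whose type is in $\mathcal R$. Compressions along $\mathcal R$-surfaces define *$\mathcal R$-roots*.

Cutting $\Phi$ along $a_1\cup a_2$ creates four boundary circles $a_1^\pm,a_2^\pm$, with signs given by the co-orientations. We call the resulting components *pieces*. Consider the condition

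$$\text{no piece contains both } a_1^+ \text{ and } a_2^+, \text{ or both } a_1^- \text{ and } a_2^-. \tag{$*$}$$

**Definition.** A type is **safe** if it is of one of three kinds.

1. *Spanning:* $a_1$ and $a_2$ lie in different components of $\Phi$. Then $(*)$ holds automatically.
2. *Twisted:* $\Phi$ is connected and $(*)$ holds.
3. *Handle:* some piece is a pair of pants bounded by three of the four circles. Equivalently, one curve bounds a one-holed torus or one-holed Klein bottle in which the other is nonseparating.

The rule of Hog-Angeloni and Matveev consists of the spanning types.

*Surgery* on a surface along a curve means cutting along it and capping with two discs. Surger a type $t$ along a curve disjoint from $a_1\cup a_2$, and discard any component containing neither $a_i$. If both $a_i$ remain nontrivial, the result is a type, called a *reduction* of $t$. A rule is *hereditary* if it is closed under reductions, and *safe* if all its types are safe.

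Two manifolds are *equivalent* if they become homeomorphic after deleting components that are 3-spheres, components that are balls, and pairs of components $\mathbb{RP}^2\times I$. For orientable manifolds this is the equivalence used in [HM1]. A rule *has unique roots* if, for every $M$, all roots of $M$ are equivalent. Roots exist for every rule, by Lemma 2 below.

### 1.3 New results

**Theorem A.** *Permit essential spheres, essential discs, and all incompressible annuli of spanning, twisted or handle type. Then every compact 3-manifold, orientable or not, has a root, and it is unique up to equivalence.*

**Theorem B.**

1. *Every rule with unique roots is safe. Thus the rule of Theorem A contains every rule with unique roots.*
2. *A rule containing all spanning types has unique roots if and only if it is safe and hereditary.*

*Both statements also hold if one considers only orientable manifolds and types on orientable surfaces.*

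Section 2 gives a relative version of the uniqueness statement, with coloured and partly frozen boundary.

**The new compressions change the root.** The orientable $I$-bundle over the Klein bottle $K$ is its own root in the sense of [HM1]. The vertical annulus over the nonseparating two-sided curve of $K$ is twisted, and compressing it gives $S^2\times I$. More generally, for every twisted or handle type, Lemma 7 gives a manifold that admits a compression of that type but none of the compressions of [HM1].

**Pairs of $\mathbb{RP}^2\times I$ must be discarded.** Compressing $K\times I$ along the vertical annulus over the nonseparating curve gives $S^2\times I$, and then two balls. Using instead the curve that splits $K$ into two Möbius bands gives two copies of $\mathbb{RP}^2\times I$, which admit no compression. So the theorem of [HM1], read literally, is false for non-orientable manifolds. Theorem B(2) shows that this is the only correction needed.

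**Sources of the method.** The induction is Newman's diamond argument [Ne], as used in [Ku, HM1, HM2]. Those three papers also use the regular neighbourhood of two annuli meeting in spanning arcs. Their proofs connect two permitted surfaces by a chain of successively disjoint permitted surfaces. For annuli we instead compare the two roots directly, using auxiliary annuli that may become permitted only after the first compression. The construction for Theorem B(1) generalizes the example in [HM1].

We use Dehn's lemma and the loop theorem [He] freely. We also use two facts from [Ep]: a null-homotopic curve in a surface is trivial, and disjoint isotopic nontrivial curves cobound an annulus.

## 2. The general uniqueness theorem

A *decorated manifold* is a 3-manifold $M$ with a compact subsurface $\Sigma\subset\partial M$, called the *free boundary*, and a colour assigned to each component of $\Sigma$. The rest of $\partial M$ is *frozen*. The definitions above are modified as follows.

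- Discs, annuli and $\partial$-compressing discs meet $\partial M$ only in the interior of $\Sigma$. "Trivial" means trivial in $\Sigma$.
- Types are formed from the components of $\Sigma$. They are coloured and may have boundary.
- The free boundary of $M_F$ is $\Sigma$ surgered along $\partial F$, with the inherited colours.
- Homeomorphisms of manifolds preserve colours and are the identity on the frozen part. If an orientation of $M$ is given, they preserve it.
- Deleted components have no frozen boundary, and two deleted copies of $\mathbb{RP}^2\times I$ must be coloured alike.

**Theorem C.** *Let $\mathcal R$ be a safe hereditary rule with the following property:*

> (S) *If $\mathcal R$ contains a spanning or twisted type whose curves lie on components coloured $x,y$, then it contains every spanning type with colours $x,y$.*

*Then every decorated manifold has an $\mathcal R$-root, unique up to equivalence.*

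The proof never leaves the class of orientable manifolds, or the class with $\Sigma=\partial M$. Within these classes only types on orientable, respectively closed, surfaces need be considered.

With one colour and $\Sigma=\partial M$, Theorem C gives the "if" part of Theorem B(2). By Lemma 1(a,b) below it also gives Theorem A.

As another case, choose any graph on the set of colours, loops allowed, and permit the spanning annuli that join adjacent colours. Roots are then unique. A single loop, a single edge, and a graph with no edges give Theorems 1, 2 and 4 of [HM1]. The case $\Sigma=\emptyset$ gives its Theorem 3. Freezing lets one carry along a link, tangle or spatial graph by working in its exterior.

## 3. Four lemmas

Call a type *parallel* if some piece is an annulus bounded by $a_1^+$ and $a_2^+$, or by $a_1^-$ and $a_2^-$. Parallel types are not safe.

**Lemma 1.**

(a) *A reduction of a safe type is safe.*

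(b) *An incompressible annulus of safe type is essential.*

(c) *Every unsafe type on a closed surface has a parallel reduction.*

*Proof.* For a handle type we may assume that the pair of pants $P$ is bounded by $a_1^+,a_2^+,a_2^-$.

(a) Surgery never joins different pieces, so it preserves $(*)$. For a handle type, surgery along a curve outside $P$, or trivial in $P$, preserves the pair of pants. Any other curve in $P$ is parallel to a boundary circle, and surgery along it makes some $a_i$ trivial.

(b) A $\partial$-compressing disc gives an arc in one piece from $a_1^+$ to $a_2^+$, or from $a_1^-$ to $a_2^-$. This is impossible under $(*)$. For a handle type, the arc must join $a_1^+$ to $a_2^+$ in $P$. The $\partial$-compression then produces a disc whose boundary is parallel to $a_2^-$. This contradicts incompressibility.

(c) We may assume that a piece $\Pi$ contains $a_1^+$ and $a_2^+$. Join them by an arc in $\Pi$. A regular neighbourhood in $\Pi$ of the arc and the two circles is a pair of pants. Let $c$ be its third boundary circle. After surgery along $c$, the circles $a_1^+,a_2^+$ cobound an annulus containing one of the two caps.

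Suppose that the $a_i$ have become trivial. Then some $a_i^-$ bounds a piece that is a disc. Since $a_i$ was nontrivial before, this disc contains the other cap. Hence $c$ is parallel to $a_i^-$, and $\Pi$ is a pair of pants bounded by $a_1^+,a_2^+,a_i^-$. The type is then a handle type, a contradiction. ∎

For a connected 3-manifold $N$, let $e(N)$ be the rank of $\pi_1N$ plus the number of components of $\partial N$. Adapting the complexity of [HM1], put

$$\kappa(M)=\sum_{\Psi}\bigl(2-\chi(\Psi)\bigr)^2,\qquad \sigma(M)=\sum_N e(N)^2,$$

where $\Psi$ runs over the components of $\Sigma$ and $N$ over those of $M$.

**Lemma 2.** *No compression increases $\kappa$. Compression along an essential disc or annulus decreases $\kappa$. Compression along an essential sphere preserves $\kappa$ and decreases $\sigma$. In particular, roots exist for every rule.*

*Proof.* The number $2-\chi(\Psi)$ is nonnegative and vanishes only for spheres. Surgery along a trivial curve adds a sphere. Surgery along a nonseparating curve lowers $2-\chi$ by $2$. Surgery along a nontrivial separating curve splits $2-\chi$ into two positive summands. This proves the claims about $\kappa$.

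By the Poincaré theorem, $e(N)=0$ only for $N=S^3$. By Grushko's theorem, compression along a nonseparating sphere lowers $e$ by $1$. Likewise, compression along an essential separating sphere splits $e$ into two positive summands. Thus every essential compression lowers $(\kappa,\sigma)$ lexicographically. ∎

The next lemma collects the standard cut-and-paste arguments. Transverse annuli $A,B$ are in *minimal position* if the pair of component counts $(|\partial A\cap\partial B|,\ |A\cap B|)$ is lexicographically minimal under isotopy.

**Lemma 3.**

(a) *Any two essential spheres or discs are connected by a finite sequence of essential spheres and discs in which consecutive terms are disjoint.*

(b) *Let $A$ be an essential annulus. If $M$ contains an essential sphere or disc, then it contains one disjoint from $A$.*

(c) *Suppose that $M$ has no essential sphere or disc, and that $A,B$ are essential annuli in minimal position. Then $\partial A$ and $\partial B$ form no bigon in $\Sigma$. Moreover, $A\cap B$ consists either of core circles of both annuli (possibly none), or of spanning arcs of both.*

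*Proof.* Let $G$ be an essential sphere or disc, transverse to a sphere, disc or annulus $F$. Suppose that some component of $F\cap G$ cuts a disc off $F$. Choose an innermost such circle or, if there is none, an outermost such arc. Surger $G$ along the disc it cuts off.

This gives two spheres or discs. They can be pushed off $G$, and each meets $F$ in fewer components than $G$ does. At least one is essential, since otherwise $G$ would bound a ball or have trivial boundary. Induction proves (a).

For (b), choose $G$ with $|G\cap A|$ least. By the same surgery, all components of $G\cap A$ are core circles or spanning arcs of $A$. An innermost circle or outermost arc in $G$ would then give a compressing or $\partial$-compressing disc for $A$. So $G\cap A=\emptyset$.

For (c), a bigon could be removed by an isotopy, so there is none. Suppose that a circle of $A\cap B$ is trivial in $A$, and take an innermost one. It is also trivial in $B$. The two discs it bounds form a sphere, which bounds a ball, and an isotopy across this ball reduces $|A\cap B|$. So no intersection circle is trivial in $A$ or, by symmetry, in $B$.

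Suppose that an arc of $A\cap B$ cuts a disc off $A$, and take an outermost one. Since $B$ is essential, the arc also cuts a disc off $B$. The union of the two discs is a proper disc, so its boundary bounds a disc in $\Sigma$. The interior of this last disc misses $\partial B$, because the curves of $\partial B$ are nontrivial. It is therefore a bigon, which is impossible. The same holds with $A$ and $B$ exchanged.

Finally, a core circle and a spanning arc of an annulus cannot be disjoint. ∎

For a union $c$ of disjoint curves in $\Sigma$, let $M[c]$ be $M$ with 2-handles attached along $c$. Its free boundary is $\Sigma$ surgered along $c$. If $F$ is a disc or annulus, the cores of the handles complete $F$ to a sphere $\widehat F\subset M[\partial F]$, and

$$M[\partial F]_{\widehat F}\cong M_F. \tag{1}$$

Indeed, if $F$ is an annulus, then on each side of $\widehat F$ the two half-handles and the filling ball form a plate. If $F$ is a disc, the half-handle and the ball form a ball attached along a disc.

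Write $[N]$ for the equivalence class of $N$, and add classes by disjoint union. If all roots of $N$ are equivalent, write $\rho(N)$ for their class. Then $\rho(N\sqcup N')=\rho(N)+\rho(N')$. For disjoint $F,G$, write $M_{F,G}=(M_F)_G=(M_G)_F$.

**Lemma 4.** *Fix a rule $\mathcal R$, and suppose that every manifold with $\kappa\le k$ has a unique root. Let $\kappa(N)\le k$.*

(a) *$\rho(N_F)=\rho(N)$ for every sphere or disc $F$, essential or not. Removing an open ball from the interior of $N$, with the new sphere free, does not change $\rho$.*

(b) *$\rho(N[c])=\rho(N)$ for every curve $c$ in the free boundary that is null-homotopic in $N$.*

(c) *Suppose that $\mathcal R$ is safe. If an annulus $A$ has a trivial boundary curve, or has type in $\mathcal R$, then $\rho(N_A)=\rho(N)$.*

*Proof.* All manifolds in this proof have $\kappa\le k$.

(a) For essential $F$ this follows from the definition of a root. For an inessential sphere, $N_F\cong N\sqcup S^3$. Compressing a punctured $N$ along a sphere around the puncture gives $N\sqcup B^3$, which proves the second statement.

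Let $F$ be a disc whose boundary bounds a disc $D$ in the free boundary. Push $F\cup D$ into the interior to get a sphere $G$ disjoint from $F$. In $N_G$ the disc $F$ cuts off a ball, so $N_{F,G}\cong N_G\sqcup B^3$. The case of spheres gives

$$\rho(N_F)=\rho(N_{F,G})=\rho(N_G)=\rho(N).$$

(b) By Dehn's lemma, $c$ bounds a proper disc $F$. By (1) and (a), $\rho(N[c])=\rho(N_F)=\rho(N)$.

(c) If the core of $A$ is null-homotopic, then (1), (a) and two applications of (b) give $\rho(N_A)=\rho(N[\partial A])=\rho(N)$. Otherwise $A$ is incompressible and its type is in $\mathcal R$. By Lemma 1(b), it is an $\mathcal R$-surface. ∎

## 4. Proof of Theorem C

Existence is Lemma 2. We prove uniqueness by induction on $(\kappa,\sigma)$.

Assume that all manifolds of smaller complexity than $M$ have unique roots. Then Lemma 4 applies to every manifold with $\kappa<\kappa(M)$. For each $\mathcal R$-surface $F\subset M$, the class

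$$r(F)=\rho(M_F)$$

is defined and depends only on the isotopy class of $F$. It suffices to show that $r$ is constant.

### Step 1. Disjoint surfaces

Let $F,G$ be disjoint $\mathcal R$-surfaces. We claim that every root of $M_{F,G}$ has class $r(F)$. By symmetry, this gives $r(F)=r(G)$.

Suppose that $F$ is not a sphere. Then $\kappa(M_F)<\kappa(M)$. Since $\mathcal R$ is hereditary, $G\subset M_F$ is a sphere, a disc, an annulus with a trivial boundary curve, or an annulus with type in $\mathcal R$. The claim follows from Lemma 4.

Suppose that $F$ is a sphere. Then the free boundary is unchanged. An incompressible annulus disjoint from $F$ stays incompressible, since a compressing disc can be moved off the two new balls. So $G$ is either an $\mathcal R$-surface of $M_F$ or an inessential sphere. The claim holds in both cases.

### Step 2. Reduction to two annuli

If $M$ contains an essential sphere or disc, then $r$ is constant by Step 1 and Lemma 3(a,b).

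Assume from now on that it contains neither. Let $A,B$ be annuli that are $\mathcal R$-surfaces, in minimal position, with $\partial A=a_1\cup a_2$. By Step 1 we may assume that $A\cap B\ne\emptyset$. By Lemma 3(c), the intersection consists of core circles or of spanning arcs.

### Step 3. Core circles

Here $\partial A\cap\partial B=\emptyset$, and both curves of $\partial B$ are freely homotopic to the core of $A$. They are therefore null-homotopic in $M[\partial A]$. Since $\kappa(M[\partial A])<\kappa(M)$, formula (1) and Lemma 4(a,b) give

$$r(A)=\rho(M[\partial A])=\rho(M[\partial A\cup\partial B]).$$

The last expression is symmetric in $A$ and $B$, so $r(A)=r(B)$.

### Step 4. Spanning arcs: handle types do not occur

Now suppose that $A\cap B$ consists of spanning arcs. Fibre $A$ and $B$ by intervals so that these arcs are fibres. The fibration extends to a regular neighbourhood $W$ of $A\cup B$. Thus $W$ is an $I$-bundle over a compact connected surface $S$, and $A,B$ lie over curves $\alpha,\beta\subset S$.

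The surface $\widetilde S=W\cap\Sigma$ is a regular neighbourhood of $\partial A\cup\partial B$ and double covers $S$. Let $\tau$ be its covering involution, which exchanges the two ends of each fibre. Then $\tau(a_1)=a_2$, and each component of $\widetilde S$ contains $a_1$ or $a_2$.

Let $U$ be the union of $\widetilde S$ with all complementary discs in $\Sigma$ bounded by circles of $\partial\widetilde S$. We first show that $\tau$ extends to a homeomorphism of $U$.

Suppose that $c\subset\partial\widetilde S$ bounds a complementary disc. The circle $\tau(c)$ is homotopic to $c$ in $W$, so it is null-homotopic in $M$. As $M$ has no essential disc, $\tau(c)$ bounds a disc in $\Sigma$. This disc contains no component of $\widetilde S$, because the $a_i$ are nontrivial. So it is also a complementary disc, and $\tau$ extends by coning.

Suppose now that $A$ has handle type. Say $a_1$ bounds a one-holed torus or Klein bottle $H$, which $a_2$ cuts into a pair of pants $P$. Each curve of $\partial B$ meets $\partial A$, so $\partial B\cap P$ consists of arcs. There are endpoints on all three boundary circles of $P$. No arc cuts off a disc, since there are no bigons.

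These arcs cut $P$ into discs. Otherwise, some curve disjoint from the arcs would be nontrivial in $P$, and hence parallel to a boundary circle. An arc starting on that circle would be confined to an annulus and would cut off a disc.

It follows that $H\subset U$. Then $\tau(H)$ is a compact subsurface of $\Sigma$ whose entire boundary is $a_2$. This is impossible, because some loop in $H$ crosses $a_2$ exactly once.

Thus $A$ is spanning or twisted. By symmetry, so is $B$.

### Step 5. Spanning arcs: comparison of the roots

Let $x,y$ be the colours at $a_1,a_2$. They are also the colours at the two curves of $\partial B$, since $A$ and $B$ share a spanning arc.

Every point of $S\setminus\alpha$ can be joined within $S\setminus\alpha$ to a point next to $\alpha$. Along such a path, the ends of the fibre move in $\Sigma\setminus\partial A$. They arrive next to $a_1^+$ and $a_2^+$, or next to $a_1^-$ and $a_2^-$. By $(*)$ we obtain:

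> (†) The two ends of any fibre over $S\setminus\alpha$ lie in different components of $\Sigma\setminus\partial A$, with colours $x,y$.

In particular, the bundle is trivial over each component of $S\setminus\alpha$. The frontier $C$ of $W$, which lies over $\partial S$, therefore consists of annuli.

Compress $M$ along all the annuli of $C$. They need not be $\mathcal R$-surfaces of $M$. The result is

$$M_C=N\sqcup\widehat W,$$

where $\widehat W$ is an $I$-bundle over the closed surface $\widehat S$ obtained by capping off $S$. Both $A$ and $B$ lie in $\widehat W$.

The components of the free boundary of $M_A$ correspond to those of $\Sigma\setminus\partial A$. By (†), each annulus of $C$ joins two different components of the free boundary of $M_A$, coloured $x,y$. This remains true as the annuli of $C$ are compressed one at a time, since surgery never merges components. By (S), each of them, when its turn comes, has a trivial boundary curve or has type in $\mathcal R$. Lemma 4(c) gives

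$$r(A)=\rho\bigl((M_A)_C\bigr)=\rho(N)+\rho(\widehat W_A). \tag{2}$$

By (†) again, $\widehat W_A$ is a product $S'\times I$, where $S'$ is $\widehat S$ surgered along $\alpha$. The two ends of each component are coloured $x,y$. By (S), vertical annuli over nontrivial curves of $S'$ are $\mathcal R$-surfaces.

Compress such annuli until the base consists of spheres and projective planes. Then compress each $S^2\times I$ to two balls. Surgery preserves the parity of the Euler characteristic, so the number of projective planes is congruent to $\chi(\widehat S)$ modulo $2$.

Let $\theta$ be the class of $\mathbb{RP}^2\times I$ with colours $x,y$, so that $2\theta=0$. Then (2) becomes

$$r(A)=\rho(N)+\chi(\widehat S)\,\theta .$$

For orientable $M$ the last term is absent. The same argument applies to $B$, with the same $N$, $\widehat S$ and colours. Hence $r(A)=r(B)$.

This proves Theorem C, and with it Theorem A and the "if" part of Theorem B(2). ∎

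## 5. Optimality

In this section there is one colour and the whole boundary is free. Every construction gives an orientable manifold when the surface of the given type is orientable. So both versions of Theorem B are proved together.

An equivalence class records the multiplicity of each connected manifold, ignoring $S^3$ and $B^3$ and counting $\mathbb{RP}^2\times I$ modulo $2$. Addition of classes is therefore cancellative.

We use a theorem of Myers [My, Theorem 1.1]. Let $J$ be a nonempty compact proper 1-manifold in a compact connected 3-manifold, not necessarily orientable. Suppose that $J$ meets each boundary sphere at least twice and each boundary projective plane at least once. Then $J$ is homotopic rel $\partial J$ to a 1-manifold with *excellent* exterior. An excellent manifold is, in particular, irreducible and $\partial$-irreducible, and all its incompressible annuli are boundary-parallel.

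Applying this to a null-homotopic knot in $\Phi\times I$ gives the following.

**Lemma 5.** *For every closed connected surface $\Phi$ with $\chi(\Phi)\le0$, there is a connected, irreducible, $\partial$-irreducible manifold $X(\Phi)$ with boundary $\Phi\sqcup\Phi\sqcup T^2$, in which every incompressible annulus is boundary-parallel. It is orientable if $\Phi$ is.* ∎

In particular, $X(\Phi)$ is its own root for every rule.

**Lemma 6.** *Suppose that $\mathcal R$ has unique roots. Let $t'$ be a non-spanning reduction of a type $t\in\mathcal R$. If $A\subset N$ is an essential annulus of type $t'$, then $\rho(N_A)=\rho(N)$.*

*Proof.* The surfaces $\Phi$ of $t$ and $\Phi'$ of $t'$ are connected. The surgery turns $\Phi$ into either $\Phi'$ or $\Phi'\sqcup\Psi$. Put $Z=\emptyset$ in the first case and $Z=\Psi\times I$ in the second.

Identify $\Phi'$ with the component of $\partial N$ meeting $A$. Attach a 1-handle to $N\sqcup Z$ along the two caps so as to undo the surgery. The resulting manifold $M$ is orientable if $N$ and $\Phi$ are. In $M$, the annulus $A$ has type $t$ and misses the cocore $D$ of the handle.

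The annulus $A$ is essential in $M$. Indeed, a compressing or $\partial$-compressing disc could be surgered along innermost and outermost discs of $D$, always keeping the part that meets $A$. This would give such a disc in $N$.

Hence $\rho(M)=\rho(M_A)$. By Lemma 4(a),

$$\rho(N)+\rho(Z)=\rho(M_D)=\rho(M)=\rho(M_A)=\rho(M_{A,D})=\rho(N_A)+\rho(Z).$$

Now cancel $\rho(Z)$. ∎

### Proof of Theorem B(1)

Suppose that $\mathcal R$ has unique roots and contains an unsafe type. By Lemma 1(c), that type has a parallel reduction $t'$. The curves of $t'$ bound a regular neighbourhood of a nontrivial curve $a$ in a connected surface $\Phi$. In particular, $\chi(\Phi)\le0$.

Put $Q_0=\Phi\times I$ and $Q_1=X(\Phi)$, and regard $\Phi$ as a boundary component of each. Let $\mu_0,\mu_1$ be curves on $T^2$ that cross once. Form

$$N=Q_0\ \cup_{A_0}\ (T^2\times[0,1])\ \cup_{A_1}\ Q_1,$$

where $A_i$ identifies a neighbourhood of $a$ in $\partial Q_i$ with a neighbourhood of $\mu_i$ in $T^2\times\{i\}$.

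The boundary component of $N$ meeting $A_i$ is obtained from $\Phi$ by replacing the neighbourhood of $a$ with the complementary annulus in $T^2\times\{i\}$. So both $A_i$ have type $t'$.

The core of $A_i$ has infinite order in the fundamental groups of both adjacent parts. By van Kampen's theorem, the groups of all three parts inject into $\pi_1N$. Hence $A_i$ is incompressible. The boundary of a $\partial$-compressing disc would lie in $\Phi\subset\partial Q_i$ or in $T^2\times\{i\}$, and would cross the core of $A_i$ once. Such a loop is nontrivial in $\pi_1N$. Thus both $A_i$ are essential, and Lemma 6 gives

$$\rho(N_{A_0})=\rho(N)=\rho(N_{A_1}).$$

Attaching a plate to $T^2\times[0,1]$ along $A_i$ gives a punctured solid torus in which $A_{1-i}$ is longitudinal. Therefore $N_{A_i}$ is the disjoint union of $Q_i[a]$ and a punctured $Q_{1-i}$. By Lemma 4(a),

$$\rho(Q_0[a])+[Q_1]=\rho(Q_0)+\rho(Q_1[a]).$$

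The manifold $Q_1$ occurs on the left. It cannot occur on the right, by Lemma 2, because $\kappa(Q_0)<\kappa(Q_1)$ and $\kappa(Q_1[a])<\kappa(Q_1)$. This is a contradiction. ∎

### Isolating one type

**Lemma 7.** *Let $t'$ be a twisted or handle type on a closed surface $\Phi$. There is a connected manifold $N$, orientable if $\Phi$ is, such that:*

- *$N$ has no essential sphere or disc;*
- *$N$ contains an essential annulus $A$ of type $t'$;*
- *every essential annulus of safe type in $N$ has type $t'$.*

*Proof.* **Construction.** Identify the boundary of an abstract annulus $A$ with $a_1\cup a_2$. Cut $\Phi$ along these curves and attach copies $A^\pm$ of $A$ along $a_1^\pm\cup a_2^\pm$. This gives a closed surface $Y$.

The cores of $A^\pm$ are nontrivial in $Y$. Otherwise an innermost one would show that a piece of $\Phi$ is a disc. Every component $Y_j$ of $Y$ contains one of these cores, so $\chi(Y_j)\le0$.

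Let $X=\bigsqcup_j X(Y_j)$, with $Y\subset\partial X$. Obtain $N$ by gluing $A^+$ to $A^-$. Then $N$ is connected, $\Phi$ is a component of $\partial N$, and $A$ is an annulus of type $t'$.

Suppose that $\Phi$ is orientable. A regular neighbourhood of $\Phi\cup A$ is a collar of $\Phi$ with $A\times[-1,1]$ attached. By reflecting the identification at $a_2$ if necessary, we make this neighbourhood orientable. The rest of $N$ consists of the orientable manifolds $X(Y_j)$, each attached along one connected surface. So $N$ is orientable.

Since $Y$ is incompressible in $X$, no disc in $X$ is bounded by a core of $A^\pm$, or by a curve crossing such a core exactly once. Thus $A$ is essential.

If $N$ had an essential sphere or disc, Lemma 3(b) would give one disjoint from $A$, and so lying in $X$. A sphere in $X$ bounds a ball. The boundary of a disc in $X$ disjoint from $A^\pm$ bounds a disc in $\partial X$. The latter contains neither $A^+$ nor $A^-$, so it lies in $\partial N$. Hence $N$ has no essential sphere or disc.

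**Other annuli.** Let $B\subset N$ be an essential annulus with boundary $b_1\cup b_2$, in minimal position with $A$.

Suppose that $A\cap B$ consists of at least one spanning arc. A rectangle of $B$ cut along these arcs is a proper disc in $X$. Its boundary crosses $A^+\cup A^-$ in two spanning arcs and bounds a disc $\Delta\subset Y$. No core of $A^\pm$ lies in $\Delta$, so the cores meet $\Delta$ in a single arc. Removing the corresponding strip from $\Delta$ leaves bigons between $\partial A$ and $\partial B$. This contradicts Lemma 3(c).

So $A\cap B$ consists of $m\ge0$ core circles. They cut $B$ into annuli that are incompressible in $X$. Let $B_0$ be the one containing $b_1$. It is parallel, through a region $V\subset X$, to an annulus $E\subset\partial X$.

The annulus $E$ meets $A^+\cup A^-$. This is clear if $m>0$. If $m=0$, it holds because $B$ is not boundary-parallel in $N$. The circles of $\partial A^\pm$ in $E$ are nontrivial in $Y$, so they are core circles of $E$. Taking the one nearest to $b_1$, we see that $b_1$ is parallel in $\Phi$ to $a_1$ or $a_2$. The same holds for $b_2$.

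*Case 1: some piece of $\Phi$ is an annulus.* Since $\Phi$ is connected and contains both curves, this annulus joins $a_1$ to $a_2$. All four curves $a_i,b_j$ are then isotopic, and $b_1,b_2$ cobound an annulus. Ignoring co-orientations, $(\Phi,\partial B)$ is thus homeomorphic to $(\Phi,\partial A)$.

Up to simultaneous reversal, there are two ways to co-orient the pair. One gives a parallel type, which is unsafe. The other must give $t'$. So if $B$ has safe type, its type is $t'$.

*Case 2: no piece of $\Phi$ is an annulus.* Then $E\cap(A^+\cup A^-)$ is connected. Say it lies in $A^+$. In particular, $V$ embeds in $N$.

If $m>0$, then $E$ is the union of an annulus in $\Phi$ and a subannulus of $A^+$ ending at a circle of $A\cap B$. Push this subannulus of $A$ across $V$ and slightly past $B_0$. This removes that circle and creates no new intersections, contrary to minimality.

So $m=0$, and $E$ is the union of $A^+$ and two annuli in $\Phi$. Then $V$ gives an isotopy from $B$ to $A$, and $B$ has type $t'$. ∎

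### Proof of Theorem B(2)

Only the "only if" part remains. Let $\mathcal R$ contain all spanning types and have unique roots. It is safe by part (1).

Suppose that some $t\in\mathcal R$ has a reduction $t'\notin\mathcal R$. By Lemma 1(a), $t'$ is safe. It is not spanning, so it is a twisted or handle type. Take $N$ and $A$ from Lemma 7.

Since $\mathcal R$ is safe and omits $t'$, the manifold $N$ has no $\mathcal R$-surface. So $\rho(N)=[N]$. Also $N$ is connected with $\kappa(N)>0$, so it is not one of the discarded manifolds.

By Lemma 6, $\rho(N_A)=[N]$. But every root of $N_A$ has $\kappa\le\kappa(N_A)<\kappa(N)$, and so cannot have $N$ as a component. This contradiction shows that $\mathcal R$ is hereditary. ∎

**Scope.** The optimality in Theorem B is among classes of annuli defined by their types. For rules that omit some spanning types, we have a necessary condition (Theorem B(1)) and a sufficient one (Theorem C), but not a full classification.
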